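\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Counting solutions of generalized Bethe equations\\[2mm] beyond the repulsive regime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kozlowski and Sklyanin showed that Bethe equations whose scattering factor has $K$ zeroes and $K$ poles have a Fuss--Catalan number of solutions when the interaction is repulsive. We allow arbitrary complex parameters. For $K\geq2$ we give necessary and sufficient conditions for this count to hold with multiplicities, in both the rational and the trigonometric case. In the rational case it fails when the twist is a root of unity of order at most the number of particles, in particular for periodic boundary conditions. There we obtain a product formula covering every twist, in which Donaldson--Thomas invariants account for the missing solutions. Both counting formulae are proved for nested equations attached to an arbitrary symmetric quiver.
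\end{abstract}

\section*{Introduction}

The Bethe ansatz \cite{Bethe,Baxter} describes the $M$-particle states of an integrable model by rapidities $v_1,\dots,v_M$ subject to equations of the form
\begin{equation}\label{bethe}
F(v_j)\prod_{l\neq j}S(v_j-v_l)=1,\qquad j=1,\dots,M.
\end{equation}
A basic question about such a system is how many solutions it has. We study it for
\begin{equation}
F(u)=\kappa\prod_{n=1}^N\frac{\psi(u+\xi_n)}{\psi(u+\xi'_n)},\qquad
S(u)=\prod_{k=1}^K\frac{\psi(u+\eta_k)}{\psi(u-\eta_k)},
\end{equation}
where $\psi(u)=u$ in the \emph{rational} case and $\psi(u)=\sin u$ in the \emph{trigonometric} case. The constant $\kappa$ is the \emph{twist}. To remove spurious solutions one requires that $Q(u)=\prod_j\psi(u-v_j)$ divide, as an entire function,
\begin{equation}\label{baxter}
\kappa\prod_{n=1}^N\psi(u+\xi_n)\prod_{k=1}^KQ(u+\eta_k)
-(-1)^K\prod_{n=1}^N\psi(u+\xi'_n)\prod_{k=1}^KQ(u-\eta_k).
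\end{equation}
These are the \emph{strong generalized Bethe equations} (GBE) of Kozlowski and Sklyanin \cite{KS}. A solution is an unordered collection of roots $v_j$, taken modulo $\pi$ in the trigonometric case.

The main result of \cite{KS} is that the number of solutions equals
\begin{equation}
C_M^{(K,N)}=\frac{N}{KM+N}\binom{KM+N}{M}
\end{equation}
in the \emph{repulsive} regime
\[
|\kappa|=1,\quad\kappa\neq1,\quad \xi_n'=\overline{\xi}_n,\quad \{\overline\eta\}=\{-\eta\},\quad \Im\xi_n>0,\quad \Im\eta_k>0 .
\]
In the rational case the twist is further confined to the arc $\kappa=\re^{-2\pi\ri\varphi}$, $-1<(M+1)\varphi<0$. The proof depends on all roots being real. For the ordinary equations ($K=1$) and their higher rank versions, complex roots have been handled by algebro-geometric methods, see for instance \cite{LSA,TV,Tarasov,CLV,Iwao}. For $K\geq2$ the expression \eqref{baxter} is not linear in $Q$, and we know of no corresponding result.

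Our first theorem determines exactly the complex parameters for which the count of \cite{KS} holds. Solutions are always counted with multiplicity. We put
\[
\sigma=\sum_{n=1}^N(\xi_n-\xi_n'),\qquad h=2\sum_{k=1}^K\eta_k .
\]

\begin{theo}\label{T1}
Let $K\geq2$ and $N,M\geq1$, and let $\kappa\neq0$, $\xi_n,\xi_n',\eta_k$ be complex numbers. Consider the following conditions, each imposed for all $r=1,\dots,M$:
\begin{itemize}
\item[\rm(A)] $\psi(\eta_{k_1}+\dots+\eta_{k_r})\neq0$ for all $k_1,\dots,k_r$, repetitions being allowed;
\item[\rm(B)] $\kappa^r\neq1$ in the rational case, and $\kappa^r\neq\re^{\pm\ri r(\sigma+(M-r)h)}$ in the trigonometric case.
\end{itemize}
Then:
\begin{itemize}
\item[\rm(i)] If {\rm(A)} and {\rm(B)} hold, the strong GBE have exactly $C_M^{(K,N)}$ solutions.
\item[\rm(ii)] If {\rm(B)} fails, they have fewer than $C_M^{(K,N)}$ isolated solutions.
\item[\rm(iii)] If {\rm(B)} holds and {\rm(A)} fails, they have infinitely many solutions.
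\end{itemize}
\end{theo}

The parameters of \cite{KS} satisfy (A) and (B). Note that in the rational case nothing is required of $\xi_n$ and $\xi'_n$. Condition (B) does exclude the periodic rational equations, $\kappa=1$. The second theorem counts their solutions, and those at every other root of unity.

\begin{theo}\label{T2}
Consider the rational case with $K,N,M\geq1$ and any $\kappa\neq0$. Assume {\rm(A)}, and assume that $\sigma+xh\neq0$ for all rational $x\in[0,M-1]$. Then the number of solutions of the strong GBE is the coefficient of $t^M$ in
\begin{equation}\label{main1}
\Bigl(\sum_{m\geq0}C_m^{(K,N)}t^m\Bigr)\prod_{d\geq1,\ \kappa^d=1}(1-\eps_dt^d)^{\eps_d\Omega_d},
\end{equation}
where $\eps_d=(-1)^{(K-1)d}$ and, $\mu$ being the M\"obius function,
\begin{equation}\label{omega}
\Omega_d=\frac{\eps_d}{d^2}\sum_{e\mid d}\mu(d/e)\,\eps_e\binom{Ke-1}{e-1}.
\end{equation}
\end{theo}

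The $\Omega_d$ are the Donaldson--Thomas invariants of the quiver with one vertex and $K$ loops, computed by Reineke \cite{R2,R3}. Both hypotheses hold for repulsive $\xi,\xi',\eta$. Some hypothesis on $\sigma$ is needed, as the case $M=1$, $\kappa=1$, $\sigma=0$ shows. Theorems \ref{T1}(i) and \ref{T2} are special cases of theorem \ref{T3} below, which treats any number of species of roots.

Our strategy is to show that roots cannot escape to infinity, and then to count at a convenient point. For ordinary spin chains, compactness is used in this way in \cite{CLV}, and the deformation to zero twist appears in \cite{TV}. The convexity argument of section \ref{S4} comes from \cite{YY,KS}. On the combinatorial side, the Fuss--Catalan numbers are Euler characteristics of noncommutative Hilbert schemes \cite{R1}, and lattice points of the relevant polytopes have been related to these numbers and to Donaldson--Thomas invariants in \cite{LSV,RRT,PT1,PT2}. In particular, lemma \ref{HN} and proposition \ref{blocks} are numerical counterparts of results of P\u adurariu and Toda \cite{PT1,PT2}, which we prove directly in the form we need. What we add is the analysis of escaping roots for the nonlinear equations, and the counts of solutions that follow from it.

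Section \ref{S1} introduces the nested equations and states the general theorem. Section \ref{S2} describes how roots can escape. Section \ref{S3} counts the solutions under condition (B), and section \ref{S4} treats all twists in the rational case. Section \ref{S5} completes the proof of theorem \ref{T1}.

\section{The setting}\label{S1}

\subsection{Nested equations}

Fix a finite quiver with $K_{ab}=K_{ba}\geq0$ arrows from $a$ to $b$, and call its vertices \emph{colours}. Fix integers $N_a\geq1$ and $M_a\geq0$. The parameters are complex numbers $\kappa_a$, $\xi_{an}$, $\xi'_{an}$ ($1\leq n\leq N_a$), and one number $\eta_\alpha$ for each arrow $\alpha$.

There are $M_a$ roots of colour $a$. They lie in $\G=\C$ in the rational case and in $\G=\C/\pi\Z$ in the trigonometric case. We label them by a coloured set $V$, and a label used in place of a colour stands for its colour, as in $N_j$ or $K_{jl}$. The \emph{content} of a subset of $V$ is the vector $d=(d_a)$ counting its elements of each colour. We write $t^d=\prod_at_a^{d_a}$ and $N\cdot d=\sum_aN_ad_a$. The notation $0<d\leq M$ means that $d\neq0$ and $0\leq d_a\leq M_a$ for all $a$.

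Let $Q_a(u)$ be the product of $\psi(u-v_j)$ over the roots of colour $a$. Put
\begin{gather*}
A_a(u)=\prod_n\psi(u+\xi_{an}),\qquad D_a(u)=\prod_n\psi(u+\xi'_{an}),\\
Q_a^+(u)=\prod_{\alpha:a\to b}Q_b(u+\eta_\alpha),\qquad
Q_a^-(u)=\prod_{\alpha:b\to a}Q_b(u-\eta_\alpha),
\end{gather*}
where the last two products run over all arrows leaving, respectively entering, $a$. The strong GBE read
\begin{equation}\label{GBE}
Q_a\ \big|\ \kappa_aA_aQ_a^+-(-1)^{K_{aa}}D_aQ_a^-\qquad\text{for all }a .
\end{equation}
For one colour this is \eqref{baxter}. Set
\[
F_a=\kappa_a\frac{A_a}{D_a},\qquad
S_{ab}(u)=\frac{\prod_{\alpha:a\to b}\psi(u+\eta_\alpha)}{\prod_{\alpha:b\to a}\psi(u-\eta_\alpha)},
\qquad\text{so that}\quad S_{ab}(u)S_{ba}(-u)=1 .
\]
If $D_j(v_j)Q_j^-(v_j)\neq0$, then $S_{jj}(0)=(-1)^{K_{jj}}$, and \eqref{GBE} at $u=v_j$ gives
\begin{equation}\label{weak}
F_j(v_j)\prod_{l\neq j}S_{jl}(v_j-v_l)=1 .
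\end{equation}

\subsection{The general counting theorem}

Introduce
\begin{gather*}
\sigma_a=\sum_n(\xi_{an}-\xi'_{an}),\qquad
h_{ab}=\sum_{\alpha:a\to b}\eta_\alpha+\sum_{\alpha:b\to a}\eta_\alpha,\\
h(d,e)=\sum_{a,b}h_{ab}d_ae_b,\qquad \Delta(d)=\sigma\cdot d+h(d,M-d).
\end{gather*}
We use three conditions. For one colour the first two are those of theorem \ref{T1}.
\begin{itemize}
\item[(A)] $\psi(\eta_{\alpha_1}+\dots+\eta_{\alpha_r})\neq0$ for every closed oriented walk $\alpha_1,\dots,\alpha_r$, $r\geq1$, which leaves each colour $a$ at most $M_a$ times.
\item[(B)] For all $0<d\leq M$, one has $\kappa^d\neq1$ in the rational case and $\kappa^d\neq\re^{\pm\ri\Delta(d)}$ in the trigonometric case. We refer to the two signs as (B$_+$) and (B$_-$).
\item[(C)] (Rational case only.) If $s\geq1$ and $d^1,\dots,d^s>0$ satisfy $\kappa^{d^k}=1$ and $d^1+\dots+d^s\leq M$, then
\[
\Delta(d^1+\dots+d^s)+\sum_{k<m}h(d^k,d^m)\neq0 .
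\]
\end{itemize}
In the rational case (B) makes (C) vacuous. Both (A) and (C) hold if all $\sigma_a$ and $\eta_\alpha$ have positive imaginary part.

Let $T_a(t)$ be the power series determined by
\begin{equation}\label{trees}
T_a=1+t_a\prod_bT_b^{K_{ab}} .
\end{equation}
Put $\eps_d=(-1)^{\sum_a(K_{aa}-1)d_a}$ and $\gamma(d)=\sum_a(1-K_{aa})\binom{d_a}2-\sum_{a<b}K_{ab}d_ad_b$. We use the integrality theorem of Kontsevich and Soibelman \cite{KoSo}, in the form proved by Efimov. There are integers $c_{d,k}\geq0$, finitely many of them nonzero for each $d$, such that
\begin{equation}\label{efimov}
\Ac(t,q):=\sum_{d\geq0}\frac{q^{\gamma(d)}\,t^d}{\prod_a(1-q)\cdots(1-q^{d_a})}
=\prod_{d>0}\ \prod_{k\in\Z}\ \prod_{n\geq0}(1-\eps_dq^{k+n}t^d)^{-\eps_dc_{d,k}} .
\end{equation}
This is \cite[Corollary 4.1]{Efimov} after the substitution $t_a\mapsto(-q^{1/2})^{K_{aa}-1}t_a$. The Donaldson--Thomas invariants of the quiver are $\Omega_d=\sum_kc_{d,k}$.

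\begin{theo}\label{T3}
Assume {\rm(A)}.
\begin{itemize}
\item[\rm(i)] If {\rm(B)} holds, then in both the rational and the trigonometric case the number of solutions of \eqref{GBE} is the coefficient of $t^M$ in $\prod_aT_a^{N_a}$.
\item[\rm(ii)] In the rational case, if all $\kappa_a\neq0$ and {\rm(C)} holds, the number of solutions is the coefficient of $t^M$ in
\begin{equation}\label{main}
\prod_{d>0}(1-\eps_dt^d)^{-\eps_d\,(N\cdot d-\delta_d)\,\Omega_d},
\qquad \delta_d=\begin{cases}1,&\kappa^d=1,\\0,&\kappa^d\neq1.\end{cases}
\end{equation}
\end{itemize}
\end{theo}

\subsection{Multiplicities}

Let $x=u$ in the rational case and $x=\re^{2\ri u}$ in the trigonometric case. Up to nowhere vanishing factors, $Q_a$ is a monic polynomial in $x$ and the right-hand side of \eqref{GBE} is a polynomial in $x$. The unknowns are the $|V|$ coefficients of the monic polynomials, whose constant terms must be nonzero in the trigonometric case. The equations are the $|V|$ coefficients of the remainders. They are polynomial in the unknowns and entire in the parameters. The \emph{multiplicity} of an isolated solution is the dimension of the local algebra of this system.

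The equations for $Q\mid f$ say that $f$ vanishes in the algebra of functions modulo $Q$. The local ideal is therefore unchanged if $f$ is multiplied by a holomorphic function with no zero at the roots of $Q$, or if $u$ is used as a local coordinate instead of $x$. If $Q=Q'Q''$ and the factors have no common root, their coefficients are local coordinates, and the condition splits into $Q'\mid f$ and $Q''\mid f$.

\begin{lemme}\label{cons}
Let $P$ be a complex manifold, $X\subset\C^m$ an open set and $f:P\times X\to\C^m$ a holomorphic map. Let $\Nc(p)$ be the total multiplicity of the isolated zeroes of $f(p,\cdot)$.
\begin{itemize}
\item[\rm(a)] Let $O$ be a sufficiently small ball around an isolated zero of $f(p,\cdot)$ of multiplicity $k$. For $p'$ near $p$, the zeroes of $f(p',\cdot)$ in $O$ are isolated and have total multiplicity $k$. Hence an upper bound for $\Nc$ on a dense subset of $P$ holds on all of $P$.
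\item[\rm(b)] Suppose that $P$ is connected and that, along every sequence converging in $P$, the zeroes stay in a compact subset of $X$. Then each $f(p,\cdot)$ has finitely many zeroes and $\Nc$ is constant.
\end{itemize}
\end{lemme}

Part (a) is the classical conservation of number \cite[Chapter 5]{GH}. Part (b) follows from it, because a compact analytic subset of $\C^m$ is finite.

\section{Roots escaping to infinity}\label{S2}

In this section $N_a=0$ is allowed.

\subsection{Clusters}

A group of roots far from everything else satisfies the GBE with a constant $F$. We first show that under (A) such a group never meets a zero or a pole of $S$.

\begin{lemme}\label{free}
Assume {\rm(A)}. Let $R_a$ be products of $d_a$ factors $\psi(u-v)$, where $0<d\leq M$. Suppose that, for some constants $\lambda_a\in\C$,
\begin{equation}\label{cluster}
R_a\ \big|\ \lambda_aR_a^+-(-1)^{K_{aa}}R_a^-\qquad\text{for all }a .
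\end{equation}
Then $R_a^+$ and $R_a^-$ do not vanish at any root of $R_a$, and $\lambda^d=1$.
\end{lemme}

\pf Form an oriented graph whose vertices are the pairs $(a,v)$ with $v\in\G$ and $R_a(v)=0$. For each arrow $\alpha:a\to b$, draw an edge from $(a,v)$ to $(b,v+\eta_\alpha)$ whenever both are vertices. Then $R_a^+(v)=0$ exactly when an edge leaves $(a,v)$, and $R_a^-(v)=0$ exactly when an edge enters it.

A shortest oriented cycle would have at most $d_a$ vertices of colour $a$, contrary to (A). So the graph is acyclic. If it had an edge, following edges backwards would lead to a vertex $(a,v)$ with an outgoing edge and no incoming one. There $R_a^+(v)=0\neq R_a^-(v)$, which contradicts \eqref{cluster}.

The graph thus has no edges, and $\lambda_j\prod_{l\neq j}S_{jl}(v_j-v_l)=1$ for each root, with all factors $S_{jl}$ finite and nonzero. In the product of these equations the factors $S_{jl}$ cancel in pairs, leaving $\lambda^d=1$. \epf

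Consider now a sequence of solutions of \eqref{GBE} whose parameters converge to a point satisfying (A). Pass to a subsequence along which every $v_j$ and every $v_j-v_l$ either converges in $\G$ or tends to infinity. In the trigonometric case we arrange that infinite limits are $+\ri\infty$ or $-\ri\infty$. Two roots belong to the same \emph{cluster} if their difference converges. A cluster \emph{escapes} if its roots tend to infinity.

\begin{lemme}\label{product}
Let $Y\subset V$ be a union of escaping clusters. Far enough along the sequence,
\begin{equation}\label{prodY}
\prod_{j\in Y}F_j(v_j)\prod_{j\in Y,\ l\notin Y}S_{jl}(v_j-v_l)=1 .
\end{equation}
\end{lemme}

\pf Take one escaping cluster $Y'$, and let $c$ be one of its roots. Let $R_a$ be formed from the translated roots $v_j-c$, $j\in Y'$. On any compact set of values of $u$, the functions $D_a(u+c)$ and the factors of $Q_a^-(u+c)$ coming from other clusters eventually have no zeroes. Dividing \eqref{GBE} by them, we obtain \eqref{cluster} with $\lambda_a$ replaced by
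\[
F_a(u+c)\prod_{l\notin Y'}S_{al}(u+c-v_l).
\]
This function converges locally uniformly to a constant. Lemma \ref{free} therefore applies to the limit of $R$. Consequently, for $j\in Y'$, the equations \eqref{weak} eventually hold with all factors finite and nonzero. Their product over $j\in Y$ is \eqref{prodY}. \epf

\subsection{The trigonometric case}

Here $F_a(\pm\ri\infty)=\kappa_a\re^{\mp\ri\sigma_a}$ and $S_{ab}(\pm\ri\infty)=\re^{\mp\ri h_{ab}}$.

\begin{prop}\label{esctrig}
If some root tends to $+\ri\infty$, then the limiting parameters satisfy $\kappa^d=\re^{\ri\Delta(d)}$, where $d$ is the content of the cluster with the largest imaginary parts. In particular {\rm(B$_+$)} fails. Likewise, if some root tends to $-\ri\infty$, then {\rm(B$_-$)} fails.
\end{prop}

\pf For this cluster $Y$, all arguments in \eqref{prodY} tend to $+\ri\infty$. The limit of \eqref{prodY} is $\kappa^d\re^{-\ri\Delta(d)}=1$. For the other sign, take the lowest cluster. \epf

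\subsection{The rational case}

\begin{prop}\label{escrat}
If some root tends to infinity, then {\rm(B)} fails at the limit. If, in addition, every relation $\kappa^d=1$, $0<d\leq M$, that holds at the limit also holds along the sequence, then {\rm(C)} fails at the limit.
\end{prop}

\pf For large $u$ we have, uniformly along the sequence,
\[
F_a(u)=\kappa_a\exp\bigl(\sigma_a/u+O(u^{-2})\bigr),\qquad
S_{ab}(u)=\exp\bigl(h_{ab}/u+O(u^{-2})\bigr).
\]
Let $L=\max_j|v_j|$, and pass to a subsequence along which all $v_j/L$ converge. Let $y_1,\dots,y_s$ be the distinct nonzero limits, so that $s\geq1$. The roots with limit $y_k$ form a union $Y_k$ of escaping clusters. Let $d^k$ be its content, and put $d=\sum_kd^k$. The limit of \eqref{prodY} gives $\kappa^{d^k}=1$, which proves the first claim.

Under the additional hypothesis the twists drop out of \eqref{prodY} exactly. The sum of the remaining exponents lies in $2\pi\ri\Z$ and tends to zero, so it eventually vanishes. Thus
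\[
\sum_{j\in Y_k}\frac{\sigma_j}{v_j}+\sum_{j\in Y_k,\ l\notin Y_k}\frac{h_{jl}}{v_j-v_l}=O(L^{-2}).
\]
Multiplying by $Ly_k$ and passing to the limit, we get
\[
\sigma\cdot d^k+h(d^k,M-d)+\sum_{m\neq k}h(d^k,d^m)\frac{y_k}{y_k-y_m}=0 .
\]
The sum over $k$ is $\Delta(d)+\sum_{k<m}h(d^k,d^m)=0$. \epf

\section{Number of solutions under condition (B)}\label{S3}

We prove theorem \ref{T3}(i). The parameters satisfying (A) and (B), with $\kappa_a=0$ allowed, form the complement of finitely many analytic hypersurfaces in a vector space. This set is connected. By propositions \ref{esctrig} and \ref{escrat} and lemma \ref{cons}(b), the number of solutions is finite and constant on it.

We compute this number at $\kappa_a=0$, $\xi'_{an}=0$, $\eta_\alpha=\ri$, where \eqref{GBE} becomes
\[
Q_a(u)\ \big|\ \psi(u)^{N_a}\prod_bQ_b(u-\ri)^{K_{ab}} .
\]
If $v\neq0$ is a root, then $v-\ri$ is a root of some colour. So all roots lie in $\{0,\ri,2\ri,\dots\}$.

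Consider the configuration with $m_{a,k}$ roots of colour $a$ at $k\ri$. Near it, let $Q_{a,k}(u)$ be the monic polynomial in $u$ formed from the roots of colour $a$ close to $k\ri$. In both the rational and the trigonometric case, the local equations are
\begin{equation}\label{tower}
Q_{a,0}(u)\ \big|\ u^{N_a},\qquad
Q_{a,k}(u)\ \big|\ \prod_bQ_{b,k-1}(u-\ri)^{K_{ab}}\quad(k\geq1).
\end{equation}

The ring of polynomials in $n$ variables invariant under $\mathfrak S_m\times\mathfrak S_{n-m}$ is free of rank $\binom nm$ over the ring of symmetric polynomials. Hence, given a monic polynomial of degree $n$ over a finite-dimensional commutative algebra, adjoining the coefficients of a monic divisor of degree $m$ multiplies the dimension by $\binom nm$. We apply this to \eqref{tower} for $k=0,1,\dots$ in turn. The system \eqref{tower} has no solution other than the given configuration, so the multiplicity of the latter is
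\begin{equation}\label{mult}
\prod_a\binom{N_a}{m_{a,0}}\prod_{k\geq1}\binom{\sum_bK_{ab}\,m_{b,k-1}}{m_{a,k}} .
\end{equation}
This number is zero precisely when the configuration is not a solution.

To sum these multiplicities, grow a forest from $N_a$ sites of each colour $a$, placed at level $0$. Each site is either empty or occupied, and an occupied site of colour $b$ creates $K_{ab}$ sites of colour $a$ at the next level. The number of forests with $m_{a,k}$ occupied sites of colour $a$ at level $k$ is \eqref{mult}. Give an occupied site of colour $a$ the weight $t_a$. The generating functions of what grows from a single site then satisfy \eqref{trees}. The total multiplicity is therefore the coefficient of $t^M$ in $\prod_aT_a^{N_a}$. \epf

\section{Number of solutions at arbitrary twist in the rational case}\label{S4}

\subsection{Reduction to logarithmic equations}

Take parameters as in theorem \ref{T3}(ii). Write $\kappa_a=\re^{-2\pi\ri\varphi_a}$, and let $\Lambda$ be the set of $0<d\leq M$ with $\varphi\cdot d\in\Z$. Let $\varphi$ vary in the complex affine space on which the integers $\varphi\cdot d$, $d\in\Lambda$, keep their values. Remove from it the locally finite family of hyperplanes on which $\Lambda$ becomes larger. What remains contains real points, since the affine space is defined by real equations. Let the other parameters vary subject to (A) and (C).

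The resulting parameter set is connected. By proposition \ref{escrat} and lemma \ref{cons}(b), the number of solutions is finite and constant on it. The coefficient of $t^M$ in \eqref{main} depends on $\kappa$ only through $\Lambda$. So it is enough to treat the point
\begin{equation}\label{point}
\varphi_a\in\mathbb R,\qquad \xi_{an}=\ri,\qquad\xi'_{an}=-\ri,\qquad\eta_\alpha=\ri .
\end{equation}

For $I\in\Z^V$ and $J\subset V$ write $I(J)=\sum_{j\in J}I_j$, and define $\varphi(J)$ and $N(J)$ in the same way. Let $K(J)$ be the sum of $K_{jl}$ over the two-element subsets $\{j,l\}$ of $J$. For disjoint sets put $K(J,J')=\sum_{j\in J,\,l\in J'}K_{jl}$. Finally, let
\[
g(J)=I(J)-\varphi(J)-K(J).
\]
We call $I$ \emph{regular} if its entries of any one colour are distinct. Regular vectors are always counted up to colour-preserving permutations.

\begin{prop}\label{lattice}
At the point \eqref{point} all solutions have multiplicity one. They are in bijection with the regular vectors $I\in\Z^V$ such that
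\begin{equation}\label{ineq}
g(J)>0\quad\text{and}\quad g(V)-g(V\setminus J)<N(J)\qquad\text{for all nonempty }J\subset V .
\end{equation}
\end{prop}

\pf We adapt the argument of \cite{KS}. Let $v$ be a root with the largest imaginary part, and suppose that $\Im v>0$. Then $|v+\ri|>|v-\ri|$, and $|v-v_l+\ri|\geq|v-v_l-\ri|$ with a nonzero left-hand side. The two terms in \eqref{GBE} then have different moduli at $u=v$, which is impossible. The same argument excludes $\Im v<0$, so all roots are real.

Let $\rho(u)=\frac12+\frac1\pi\arctan u$. Then $(u+\ri)/(u-\ri)=\re^{-2\pi\ri\rho(u)}$, $0<\rho<1$ and $\rho(u)+\rho(-u)=1$. On the real line the right-hand side of \eqref{GBE} is a nonvanishing function times $1-\re^{-2\pi\ri Z_a(u)}$, where
\[
Z_a(u)=\varphi_a+N_a\rho(u)+\sum_{l\in V}K_{al}\,\rho(u-v_l)-\tfrac12K_{aa}.
\]
Since $Z_a'>0$, its real zeroes are simple. So the roots of $Q_a$ are distinct, and \eqref{GBE} says that the numbers
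\begin{equation}\label{log}
I_j=Z_j(v_j)=\varphi_j+N_j\rho(v_j)+\sum_{l\neq j}K_{jl}\,\rho(v_j-v_l)
\end{equation}
are integers. For any real solution of \eqref{log} and labels $j,l$ of the same colour, $v_j=v_l$ is equivalent to $I_j=I_l$.

Put $\Phi(u)=\int_0^u\rho$ and order $V$ arbitrarily. The solutions of \eqref{log} are the critical points of
\[
W(v)=\sum_j\bigl[(\varphi_j-I_j)v_j+N_j\Phi(v_j)\bigr]+\sum_{j<l}K_{jl}\bigl[\Phi(v_j-v_l)+v_l\bigr].
\]
Its Hessian is positive definite, because $\rho'>0$ and $N_j\geq1$. Hence each $I$ gives at most one solution, and the multiplicity is one.

It remains to decide when a solution exists. Summing \eqref{log} over $j\in J$ gives
\[
0<g(J)<N(J)+K(J,V\setminus J).
\]
This is \eqref{ineq}, since $g(V)-g(V\setminus J)=g(J)-K(J,V\setminus J)$.

Conversely, assume \eqref{ineq}. Since $\Phi(u)=\max(u,0)+O(\ln(2+|u|))$, the function $W$ differs by $O(\ln(2+|v|))$ from
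\[
W_\infty(v)=\sum_j\bigl[(\varphi_j-I_j)v_j+N_j\max(v_j,0)\bigr]+\sum_{j<l}K_{jl}\max(v_j,v_l).
\]
This function is linear on each cone defined by an ordering of $0$ and the $v_j$. Each such cone is spanned by vectors of the form $\pm\mathbf 1_J$, where $\mathbf 1_J$ is the indicator of $J$. We have
\[
W_\infty(-\mathbf 1_J)=g(J)>0,\qquad W_\infty(\mathbf 1_J)=N(J)-g(V)+g(V\setminus J)>0 .
\]
So $W_\infty(v)\geq c|v|$ for some $c>0$, and $W$ attains a minimum. \epf

\subsection{Decomposition into blocks}

In the rest of this section $V$ is any finite coloured set. Call $I\in\Z^V$ a \emph{block of slope} $\tau$ if $g(J)\geq\tau N(J)$ for all $J\subset V$, with equality for $J=V$. Taking $J=\{j\}$ and $J=V\setminus\{j\}$ shows that the entries of a block satisfy
\begin{equation}\label{bounds}
\varphi_j+\tau N_j\ \leq\ I_j\ \leq\ \varphi_j+\tau N_j+K(\{j\},V\setminus\{j\}).
\end{equation}
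Let $B_\tau(t)=1+\sum_{d>0}b_\tau(d)t^d$, where $b_\tau(d)$ is the number of regular blocks of slope $\tau$ and content $d$. This number vanishes unless $(\varphi+\tau N)\cdot d\in\Z$. The shift $I_j\mapsto I_j+N_j$ shows that $B_{\tau+1}=B_\tau$.

The next lemma is a decomposition of Harder--Narasimhan type; compare \cite{PT1}.

\begin{lemme}\label{HN}
For every $I\in\Z^V$ there are a unique ordered partition of $V$ into nonempty sets $V_1,\dots,V_s$ and unique blocks $I^k\in\Z^{V_k}$ of slopes $\tau_1<\dots<\tau_s$ such that
\[
I_j=I_j^k+K(\{j\},V_{<k})\quad\text{for }j\in V_k,\qquad V_{<k}=V_1\cup\dots\cup V_{k-1}.
\]
The vector $I$ is regular if and only if all its blocks are. It satisfies \eqref{ineq} if and only if all slopes lie in $(0,1)$. If $d^k$ is the content of $V_k$, then
\begin{equation}\label{weight}
I(V)-K(V)=\sum_k(\varphi+\tau_kN)\cdot d^k .
\end{equation}
\end{lemme}

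\pf Given such a decomposition, let $g^k$ be the function $g$ of $I^k$, and put $J_k=J\cap V_k$. Then
\begin{equation}\label{gsum}
g(J)=\sum_k\bigl[g^k(J_k)+K(J_k,V_{<k}\setminus J)\bigr]\ \geq\ \sum_k\tau_kN(J_k),
\end{equation}
with equality when $J=V_1\cup\dots\cup V_k$ for some $k$. So $\tau_1$ is the minimum of $g(J)/N(J)$ over nonempty $J$, and $V_1$ is the largest set attaining it. Uniqueness follows by induction on $|V|$.

For existence, define $\tau_1$ as this minimum. Since $K_{jl}\geq0$, we have $g(J\cup J')+g(J\cap J')\leq g(J)+g(J')$. A union of minimizing sets is therefore minimizing, and there is a largest one, $V_1$. The restriction of $I$ to $V_1$ is a block of slope $\tau_1$. On $V\setminus V_1$, the vector $I'_j=I_j-K(\{j\},V_1)$ has
\[
g'(J)=g(J\cup V_1)-g(V_1)>\tau_1N(J)\qquad(J\neq\emptyset).
\]
By induction $I'$ has a decomposition, and its slopes exceed $\tau_1$.

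Let $j\in V_k$ and $l\in V_m$ have the same colour, with $k<m$. By \eqref{bounds},
\[
I_j\leq\varphi_j+\tau_kN_j+K(\{j\},V_{<k+1}\setminus\{j\})<\varphi_l+\tau_mN_l+K(\{l\},V_{<m})\leq I_l .
\]
This proves the claim on regularity. The equality case $J=V$ of \eqref{gsum} is \eqref{weight}. Finally, \eqref{gsum} gives $g(J)\geq\tau_1N(J)$ and $g(V)-g(V\setminus J)\leq\tau_sN(J)$, with equality for $J=V_1$ and $J=V_s$ respectively. So \eqref{ineq} means that $\tau_1>0$ and $\tau_s<1$. \epf

\begin{prop}\label{blocks}
For every real $\tau$,
\begin{equation}\label{Btau}
B_\tau(t)=\prod_{d>0,\ (\varphi+\tau N)\cdot d\in\Z}(1-\eps_dt^d)^{-\eps_d\Omega_d}.
\end{equation}
\end{prop}

\pf Sets of $m$ distinct nonnegative integers, weighted by their sum, have generating function $q^{\binom m2}/\bigl((1-q)\cdots(1-q^m)\bigr)$. So the series $\Ac$ of \eqref{efimov} is the sum of $t^dq^{I(V)-K(V)}$ over the regular vectors with nonnegative entries, of all contents $d$.

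Choose $\tau_0$ with $\varphi_a+\tau_0N_a\geq0$ for all $a$. By \eqref{bounds}, nonnegativity puts no restriction on the blocks of slope at least $\tau_0$. Lemma \ref{HN} then gives
\[
\Ac(t,q)=\Ac_-(t,q)\prod_{\tau\geq\tau_0}B_\tau\bigl((q^{\varphi_a+\tau N_a}t_a)_a\bigr),
\]
where $\Ac_-$ counts the nonnegative regular vectors all of whose slopes are below $\tau_0$. Each monomial receives finitely many contributions.

Define the slope of a monomial $t^dq^w$, $d>0$, as $(w-\varphi\cdot d)/(N\cdot d)$. All monomials of $\ln\Ac_-$ have slope below $\tau_0$. All monomials in the logarithm of the factor indexed by $\tau$ have slope $\tau$. So, if $\tau\geq\tau_0$ and $w=(\varphi+\tau N)\cdot d$ is an integer, the coefficient of $t^d$ in $\ln B_\tau$ equals that of $t^dq^w$ in
\[
\ln\Ac=\sum_{e>0}\ \sum_{m\geq1}\frac{\eps_e^{m+1}}m\,t^{me}\sum_k\sum_{n\geq0}c_{e,k}\,q^{m(k+n)} .
\]
Neither side of \eqref{Btau} changes when $\tau$ is increased by an integer, so we may take $\tau$ and $w$ as large as we wish. The coefficient is then the sum of $\eps_e^{m+1}\Omega_e/m$ over the factorizations $d=me$ with $m\mid w$. The last condition says that $(\varphi+\tau N)\cdot e\in\Z$. This sum is the coefficient of $t^d$ in the logarithm of the right-hand side of \eqref{Btau}. If $w\notin\Z$, both coefficients vanish. \epf

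\subsection{Proof of theorems \ref{T3}(ii) and \ref{T2}}

By proposition \ref{lattice} and lemma \ref{HN}, the number of solutions at the point \eqref{point} is the coefficient of $t^M$ in $\prod_{0<\tau<1}B_\tau(t)$. By proposition \ref{blocks}, the factor $(1-\eps_dt^d)^{-\eps_d\Omega_d}$ occurs in this product once for each integer in the open interval $(\varphi\cdot d,\ \varphi\cdot d+N\cdot d)$. There are $N\cdot d-\delta_d$ such integers. This proves theorem \ref{T3}(ii).

Comparing the two parts of theorem \ref{T3} at a generic twist, we recover a factorization known from Reineke's work \cite{R2,R3}:
\begin{equation}\label{reineke}
\prod_aT_a^{N_a}=\prod_{d>0}(1-\eps_dt^d)^{-\eps_d(N\cdot d)\Omega_d}.
\end{equation}
For one colour, $T=1+tT^K$, and Lagrange inversion gives
\begin{equation}\label{lagrange}
T^N=\sum_{m\geq0}C_m^{(K,N)}t^m,\qquad \ln T=\sum_{n\geq1}\binom{Kn-1}{n-1}\frac{t^n}n .
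\end{equation}
Thus \eqref{main} becomes \eqref{main1}. The logarithm of \eqref{reineke} yields $\eps_n\binom{Kn-1}{n-1}=\sum_{d\mid n}\eps_dd^2\Omega_d$, and M\"obius inversion gives \eqref{omega}. Finally, with $r=\sum_kd^k$, the expression in (C) equals $r(\sigma+xh)$, where
\[
x=M-r+\frac1r\sum_{k<m}d^kd^m,\qquad 0\leq x\leq M-r+\frac{r-1}2\leq M-1 .
\]
So the hypothesis of theorem \ref{T2} implies (C). \epf

\noindent{\bf Example.} For $K=2$ one has $\Omega_1,\dots,\Omega_5=1,1,1,2,5$. With $N=1$, expanding \eqref{main1} gives the following numbers of solutions.
\begin{center}
\begin{tabular}{l|ccccc}
$M$&1&2&3&4&5\\\hline
$\kappa$ not a root of unity&1&2&5&14&42\\
$\kappa=\re^{2\pi\ri/3}$&1&2&4&13&40\\
$\kappa=-1$&1&1&4&10&35\\
$\kappa=1$&0&1&2&7&22
\end{tabular}
\end{center}
For $K=2$ and $\varphi=0$, an increasing vector $I$ is a block of slope $0$ exactly when the numbers $I_j-j+1$ satisfy Landau's conditions \cite{Landau} for the scores of a tournament. The generating function for $\kappa=1$ is therefore the $N$th power of the Catalan series divided by the generating function of score sequences.

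\section{Proof of theorem \ref{T1}}\label{S5}

There is now one colour, $K\geq2$, and we abbreviate $C_M=C_M^{(K,N)}$. Part (i) follows from theorem \ref{T3}(i) and \eqref{lagrange}.

For part (ii) we need one explicit block. Let $0\leq\varphi<1$, and let $d\geq1$ be such that $w=d\varphi$ is an integer. Put
\begin{equation}\label{explicit}
I_j=K(j-1)+1\quad(1\leq j\leq w),\qquad I_j=K(j-1)\quad(w<j\leq d).
\end{equation}
These integers increase strictly, because $K\geq2$, and they lie in $[0,Kd)$. For $|J|=m$ we have $g(J)\geq\min(m,w)-mw/d\geq0$, and $g(J)=0$ for $m=d$. So \eqref{explicit} is a regular block of slope $0$.

\subsection{Failure of (B) in the rational case}

Let $\kappa=\re^{-2\pi\ri\varphi}$ have order $r\leq M$, and let $n_m$ be the coefficients of \eqref{main1}. They are nonnegative, being numbers of solutions. By proposition \ref{blocks},
\[
C_m=\sum_{d\geq0,\ r\mid d}b_0(d)\,n_{m-d},\qquad b_0(0)=1 .
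\]
All $b_0(d)$ in this sum are positive by \eqref{explicit}. Since $C_{M-r}>0$, we have $n_{M-d}>0$ for some positive multiple $d$ of $r$. Hence $n_M<C_M$.

For this $\kappa$, conditions (A) and (C) hold on a dense set of the other parameters. By lemma \ref{cons}(a), there are at most $n_M$ isolated solutions for all values of those parameters.

\subsection{Failure of (B) in the trigonometric case}

Here we construct an escaping solution by attaching a distant cluster to a solution with fewer roots. The next lemma supplies the cluster.

\begin{lemme}\label{exists}
Let $1\leq r\leq M$ and $\zeta^r=1$. Assume {\rm(A)}, and assume that $\re^{\ri rs(r-s)h}\neq1$ for $0<s<r$. Regard \eqref{cluster} as $r$ equations in $r$ unknowns, namely $\lambda$ and a product $R$ of $r$ factors whose roots sum to zero in $\G$. Then it has an isolated solution with $\lambda=\zeta$.
\end{lemme}

\pf Restrict $\lambda$ to a small disc around $\zeta$. By lemma \ref{free}, all solutions then have $\lambda=\zeta$. Suppose that roots with zero sum escape along a convergent sequence of admissible $\eta$. The highest cluster tends to $+\ri\infty$ and has some size $s<r$. Proposition \ref{esctrig} with $N=0$ gives $\zeta^s=\re^{\ri s(r-s)h}$, which is excluded. The admissible $\eta$ form a connected open set, so by lemma \ref{cons}(b) the number of solutions is finite and constant. It suffices to find one solution for $\eta_1=\dots=\eta_K=\ri$.

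For real $u$ write $\sin(u+\ri)/\sin(u-\ri)=\re^{-2\pi\ri\theta(u)}$, with $\theta$ continuous and $\theta(0)=\frac12$. Then $\theta(u)+\theta(-u)=1$ and $\theta(u+\pi)=\theta(u)+1$. Hence $\Theta(u)=\int_0^u\theta=u^2/2\pi+O(|u|)$. Let $\zeta=\re^{-2\pi\ri\varphi}$, and take $I$ from \eqref{explicit} with $d=r$. The function
\[
\sum_j(\varphi-I_j)v_j+K\sum_{j<l}\bigl[\Theta(v_j-v_l)+v_l\bigr]
\]
on $\mathbb R^r$ is invariant under simultaneous translation of the $v_j$, because $g(V)=0$. It grows quadratically on the hyperplane $\sum_jv_j=0$, so it has a minimum there. At this point
\[
I_j=\varphi-\frac K2+K\sum_{l=1}^r\theta(v_j-v_l),\qquad j=1,\dots,r .
\]
If $v_j-v_l\in\pi\Z$, then $I_j-I_l\in Kr\Z$, which forces $j=l$. So the roots are distinct in $\G$, and they solve \eqref{cluster} with $\lambda=\zeta$. \epf

Changing the signs of $u,v_j,\xi_n,\xi_n',\eta_k$ preserves the GBE and exchanges (B$_+$) with (B$_-$). We may thus assume that
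\begin{equation}\label{wall}
\kappa=\zeta\,\re^{\ri(\sigma+(M-r)h)},\qquad\zeta^r=1,\quad1\leq r\leq M .
\end{equation}
By lemma \ref{cons}(a) it is enough to prove $\Nc(p)\leq C_M-1$ on a dense subset of the hypersurface \eqref{wall}. We take the points $p$ at which (A) holds and $\sigma,h,\pi$ are linearly independent over $\mathbb Q$.

At such a point (B$_-$) holds, since $\zeta^s\re^{\ri s(2\sigma+(2M-r-s)h)}\neq1$ for $s\geq1$. By proposition \ref{esctrig}, the numbers $\re^{2\ri v_j}$ are bounded on the set of solutions at $p$. This set is a bounded, locally closed algebraic subset of $\C^M$. It is therefore finite.

Let $(R_0,\zeta)$ be given by lemma \ref{exists}. Consider also the GBE with $M-r$ roots and twist $\kappa\re^{\ri rh}$. They satisfy (B$_-$) by the inequality just used, and (B$_+$) because $\zeta^s\re^{\ri s(r+s)h}\neq1$. By part (i) they have an isolated solution $G_0$, where $G_0=1$ if $r=M$.

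We look for solutions $Q(u)=R(u-c)G(u)$ with a variable twist $\tilde\kappa$. Here $\Im c$ is large, the roots of $R$ sum to zero, and $(R,G,\tilde\kappa)$ is near $(R_0,G_0,\kappa)$. The GBE split into
\begin{align*}
R(u)\ &\Big|\ \tilde\kappa\,\frac{A(u+c)\,G^+(u+c)}{D(u+c)\,G^-(u+c)}\,R^+(u)-(-1)^KR^-(u),\\
G(u)\ &\Big|\ \tilde\kappa\,\frac{R^+(u-c)}{R^-(u-c)}\,A(u)G^+(u)-(-1)^KD(u)G^-(u).
\end{align*}
These are $M$ equations in the $M$ unknowns $(R,G,\tilde\kappa)$. They are holomorphic in $z=\re^{2\ri c}$ near $z=0$, where the two fractions become $\re^{-\ri(\sigma+(M-r)h)}$ and $\re^{\ri rh}$. Hence $(R_0,G_0,\kappa)$ is an isolated solution at $z=0$. By lemma \ref{cons}(a) it persists for small $z$. As $z\to0$ we obtain solutions $Q_z$ of the GBE, with twists $\tilde\kappa_z\to\kappa$ and with $r$ roots tending to $+\ri\infty$.

There are only finitely many solutions at $p$, so $\tilde\kappa_z\neq\kappa$ for small $z\neq0$. Condition (B) excludes only finitely many twists, so it holds for $\tilde\kappa_z$, and this twist has $C_M$ solutions. Of these, $\Nc(p)$ lie near the solutions at $p$, and $Q_z$ is a further one. Thus $\Nc(p)\leq C_M-1$, which completes part (ii).

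\subsection{Failure of (A)}

Suppose that (B) holds and (A) fails. Let $\eta_{k_1}+\dots+\eta_{k_\ell}$ be a shortest sum vanishing in $\G$, so that $\ell\leq M$. Its partial sums $w_1,\dots,w_\ell$ are distinct. Write $M=m\ell+M'$ with $0\leq M'<\ell$, and for $c\in\C$ put
\[
R(u)=\prod_{j=1}^\ell\psi(u-c-w_j)^m .
\]
Each $w_j$ has a successor $w_j+\eta_k$ and a predecessor $w_j-\eta_{k'}$ among the partial sums. So $R$ divides both $R^+$ and $R^-$. Consequently $Q=RG$ is a solution whenever $G$ has $M'$ roots and
\[
G\ \big|\ \kappa\,A\,(R^+/R)\,G^+-(-1)^KD\,(R^-/R)\,G^- .
\]
These are strong GBE with $N$ replaced by $N+(K-1)m\ell$ and $F$ replaced by $FR^+/R^-$. They satisfy (A), because $M'<\ell$.

Condition (B) says that $\bigl(F(\infty)S(\infty)^{M-r}\bigr)^r\neq1$, where $\infty$ stands for either of $\pm\ri\infty$ in the trigonometric case. In the new system $F(\infty)$ is multiplied by $S(\infty)^{m\ell}$ and $M$ is decreased by $m\ell$, so (B) is inherited. By part (i) a solution $G$ exists for every $c$, with $G=1$ if $M'=0$. Every point of $\G$ is thus a root of some solution $Q$, and there are infinitely many solutions. This proves part (iii). \epf

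\section{Conclusion}

For $K\geq2$ the Fuss--Catalan count of \cite{KS} holds exactly on the complement of an explicit family of hypersurfaces. On those defined by (A) there are continuous families of solutions, provided that (B) holds. On those defined by (B), solutions are lost at infinity. In the rational case the loss has a simple description: each $d$ with $\kappa^d=1$ lowers the factor $N\cdot d$ in the exponent of \eqref{reineke} by one.

Several cases are not covered. We have not found the exact number of solutions in the trigonometric case when (B) fails, nor in the rational case when (C) fails. For several colours we have proved only that the conditions are sufficient, and we have assumed $N_a\geq1$. The usual nested equations of $\mathfrak{gl}_n$ spin chains violate (A) once there are enough roots, so theorem \ref{T3} does not apply to them. Counting the isolated solutions when (A) fails is a natural next problem.

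\end{document}
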